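\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\title[Diederich--Fornaess index and the closure of a domain]
{The Diederich--Fornaess index and plurisubharmonic functions near the closure of a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Consider a smoothly bounded domain with the strong Oka property in an arbitrary complex manifold of dimension $n$. If its Diederich--Fornaess index exceeds $\frac{n-1}{n}$, then there is a strictly plurisubharmonic function on a neighborhood of its closure. If the index exceeds $1-\frac1{50n}$, then the closure has a Stein neighborhood basis.
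\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper shows that a large Diederich--Fornaess index, which is a condition on the inside of a domain, controls a whole neighborhood of its closure.

We first fix the terminology. Let $X$ be a complex manifold with a hermitian metric $\omega_0$, and let $\Omega\Subset X$ be a domain with smooth boundary. Here and below smooth means $\mathcal C^\infty$, and all defining functions are smooth. The \emph{Diederich--Fornaess index} $\eta(\Omega)$ is the supremum of the $\gamma\in(0,1)$ for which $-(-r)^\gamma$ is strictly plurisubharmonic in $\Omega$ for some defining function $r$. It is $0$ if there is no such $\gamma$. The domain has the \emph{strong Oka property} if some defining function satisfies
\[
i\pa\opa(-\log(-r))\ge c\,\omega_0\qquad\text{in $\Omega$ near $\pa\Omega$}
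\]
with $c>0$; see \cite{OSi}, \cite{HSh}. Every smoothly bounded pseudoconvex domain in a Stein manifold has this property, and by Takeuchi's theorem \cite{T} so does every such domain in $\mathbb{CP}^n$.

Adachi and Brinkschulte \cite{AB} and, independently, Fu and Shaw \cite{FuSh} proved that $\eta(\Omega)\le\frac{n-\ell}{n}$ when the Levi form has at least $\ell$ zero eigenvalues at \emph{every} boundary point. Thus $\eta(\Omega)>\frac{n-1}{n}$ produces one strictly pseudoconvex point. That is much less than function theory requires. For instance, Kohn's solution of the $\opa$-equation with regularity up to the boundary \cite{K} starts from a strictly plurisubharmonic function near $\pa\Omega$. The obstructions to such a function are positive $\pa\opa$-closed currents (see \cite{Si}). Their supports may be very thin, and then the results of \cite{AB}, \cite{FuSh} give no information.

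Even in $\C^n$ the closure of $\Omega$ need not have a Stein neighborhood basis, as the worm domains show \cite{DiFo}. Yum \cite{Y1} measured approximation from outside by the \emph{Steinness index} $S(\Omega)$, the infimum of the $\gamma>1$ for which some $r^\gamma$ is strictly plurisubharmonic outside $\ol\Omega$ near $\pa\Omega$. He computed it in terms of $\eta(\Omega)$ for the worm domains. Fornaess and Herbig \cite{FoHe} and Harrington \cite{H} gave sufficient conditions for both indices to equal one. Abdulsahib and Harrington \cite{AH} deduced a Stein neighborhood basis from $\eta(\Omega)=1$ for a class of Hartogs domains.

It is then natural to ask whether the index alone can remove these obstructions, in any manifold and with no assumption on the set of weakly pseudoconvex points. We prove that it can, and that the first obstruction disappears already at the threshold of \cite{AB}, \cite{FuSh}.

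\begin{MainTheorem}
Let $X$ be a complex manifold of dimension $n\ge2$, and let $\Omega\Subset X$ be a smoothly bounded domain with the strong Oka property.
\begin{enumerate}
\item If $\eta(\Omega)>\frac{n-1}{n}$, then there is a smooth strictly plurisubharmonic function on a neighborhood of $\ol\Omega$.
\item If $s>1$ and $\frac{\eta(\Omega)}{1-\eta(\Omega)}>n-1+49ns$, then $S(\Omega)\le\frac{s}{s-1}$.
\end{enumerate}
\end{MainTheorem}

In (2) the quotient is $+\infty$ when $\eta(\Omega)=1$. For $\Omega$ as in the theorem we obtain two consequences.

\begin{Corollary}\label{cor:current}
Suppose that $\pa\Omega$ supports a nonzero positive $\pa\opa$-closed current of bidimension $(1,1)$, or contains a nonempty compact set laminated by complex manifolds of positive dimension. Then $\eta(\Omega)\le\frac{n-1}{n}$.
\end{Corollary}

\begin{Corollary}\label{cor:stein}
If $\eta(\Omega)>1-\frac1{50n}$, then $\ol\Omega$ has a basis of strictly pseudoconvex Stein neighborhoods.
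\end{Corollary}

In particular, these results and Kohn's theory apply to every smoothly bounded domain in $\mathbb{CP}^n$ whose index exceeds the corresponding threshold. We have not tried to optimize the constant $49n$.

Two examples illustrate the hypotheses. The first is a flat disc bundle of the kind studied in \cite{DiO}. Let a torsion-free cocompact Fuchsian group act on $\mathbb D\times\mathbb{CP}^1$ by $(z,w)\mapsto(\gamma z,\ol{\gamma\bar w})$, and let $\Omega$ be the quotient of $\mathbb D\times\mathbb D$. For $\delta=(1-|z|^2)(1-|w|^2)|1-zw|^{-2}$, the form $i\pa\opa(-\log\delta)$ is the product Poincar\'e metric, and $\pa\log\delta$ has squared length $2(1-\delta)$ in it. So $\Omega$ has the strong Oka property, index $\frac12$ and Levi-flat boundary. Hence the threshold in (1) is optimal for $n=2$.

The second example shows that the strong Oka property cannot be omitted. Let $X$ be the set of $(l,v,w)$ with $l\in\mathbb{CP}^1$ and $v,w\in l\subset\C^2$, and put $r=|v|^2+|w|^2-\Re(v_1+w_2)$. Then $\Omega=\{r<0\}$ is smoothly bounded, and $r$ is strictly plurisubharmonic in $\Omega$, so $\eta(\Omega)=1$. But $\pa\Omega$ contains the compact curve $\{v=w=0\}$.

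Here is the plan of the proof. Both conclusions amount to solving a differential inequality along the null directions of the Levi form, with an exponent $q\le0$. The hypothesis provides a solution with an exponent $t>n-1$. To change the sign of the exponent, we solve a Monge--Amp\`ere equation inside $\Omega$, for a special metric that is large in all directions except the null ones. The solution $u$ is close to $-1$ very near the boundary. A weighted comparison principle, with weight $\delta^t$ for a boundary distance $\delta$, shows that $u$ is close to $0$ on most of a layer farther inside. The threshold $n-1$ enters because a certain mixed mass grows at most like $\delta^{-(n-1)}$. Finally we carry $u$ back to the boundary by a minimization, which is controlled by the three circles theorem on small tangential discs.

The boundary inequality of Section 2 is due to Liu \cite{L}, Yum \cite{Y1}, \cite{Y2} and Adachi and Yum \cite{AY}; we derive the version we need. The comparison principle is modeled on B\l ocki's integration by parts \cite{Bl}. Approximating an envelope by a penalized Monge--Amp\`ere equation is an idea of Berman \cite{Be}.

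%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on the Levi form}

Let $M=\pa\Omega$ be pseudoconvex, let $\rho$ be a defining function, and put $\delta=-\rho$. We work in a thin collar of $M$. The signs $\lesssim$ and $\asymp$ denote inequalities up to positive constants.

We use $d^c=\frac i2(\opa-\pa)$, so $dd^c=i\pa\opa$. Real tangent vectors are identified with $(1,0)$-vectors; thus $d\rho=2\Re\pa\rho$ and $d^c\rho=\Im\pa\rho$. A hermitian form $B$ is identified with the real $(1,1)$-form $-2\Im B(\cdot,\cdot)$, and $B(Z)$ means $B(Z,Z)$. For a $(1,0)$-form $\xi$, the symbol $|\xi|^2$ denotes the hermitian form $i\xi\wedge\bar\xi$. Pointwise norms of forms carry the metric as a subscript.

Fix a smooth $(1,0)$-vector field $N$ with $\pa\rho(N)=1$, and set
\[
H=dd^c\rho,\qquad \alpha(Z)=H(Z,N).
\]
On $M$ the Levi form $Z\mapsto H(Z-\pa\rho(Z)N)$ is semipositive. Let $\pi$ be the retraction onto $M$ along the integral curves of $N$. Choose complex linear isomorphisms $T_zX\to T_{\pi(z)}X$ that depend smoothly on $z$ and are the identity on $M$. Pulling back the Levi form by them, we get a smooth semipositive form $\cL$ on the collar. The identity
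\begin{equation}\label{H}
H=\cL+\delta(\Theta+|\alpha|^2)+2\Re(\alpha\,\ol{\pa\rho})-H(N)|\pa\rho|^2
\end{equation}
holds on $M$, and so it defines a smooth hermitian form $\Theta$ on the collar. Off $M$ put $\nu=\alpha+\pa\rho/\delta$. Then \eqref{H} gives
\begin{equation}\label{log}
\begin{split}
\pa\log|\delta|&=\alpha-\nu,\\
-dd^c\log|\delta|&=\cL/\delta+|\nu|^2+\Theta+O(|\delta|)(|\nu|^2+\omega_0).
\end{split}
\end{equation}
Inside $\Omega$ we write
\[
V=\cL/\delta+|\nu|^2,\qquad g=V+\omega_0 .
\]
The forms $|\pa\log\delta|^2$ and $\pm dd^c\log\delta$ are $\lesssim g$. Moreover
\begin{equation}\label{g}
\cL+|\pa\rho|^2\lesssim\delta g,\qquad
g\lesssim\delta^{-1}\omega_0+\delta^{-2}|\pa\rho|^2\lesssim\delta^{-2}\omega_0 .
\end{equation}

Let $\cN$ be the compact set of unit vectors $L$ over $M$ with $\pa\rho(L)=0$ and $\cL(L)=0$. We use two elementary facts.
\begin{itemize}
\item[(N1)] If $Z$ lies within distance $\kappa$ of $\cN$ in $TX$, then $\cL(Z)=O(\kappa^2)$. Indeed, $\cL$ is a smooth nonnegative function on $TX$ vanishing on $\cN$.
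\item[(N2)] If a continuous hermitian form $B$ is positive on $\cN$, then $B+C(\cL+|\pa\rho|^2)\ge c\,\omega_0$ near $M$ for some $c,C>0$. This follows from compactness.
\end{itemize}

For $q\in\R$ and a smooth real function $\psi$ define
\[
Q_q(\psi)=dd^c\psi+|\pa\psi+q\alpha|^2-q\Theta .
\]
This expression is convex in the pair $(q,\psi)$. We call $q$ \emph{admissible} if $Q_q(\psi)<0$ on $\cN$ for some $\psi$.

\begin{Lemma}\label{lem:dictionary}
Let $r=\rho e^\psi$ and $\gamma=q/(1+q)$. The following statements hold near $M$.
\begin{enumerate}
\item Suppose $Q_q(q\psi)<0$ on $\cN$. If $q>0$, then $-dd^c|r|^\gamma\asymp\delta^\gamma g$ in $\Omega$. If $q<-1$, then $r^\gamma$ is strictly plurisubharmonic outside $\ol\Omega$.
\item If $q>0$ and $-|r|^\gamma$ is plurisubharmonic in $\Omega$, then $Q_q(q\psi)\le0$ on $\cN$. The inequality is strict if $-dd^c|r|^\gamma\gtrsim\delta^\gamma\omega_0$.
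\item If $-dd^c\log|r|\gtrsim\omega_0$ in $\Omega$, then all small $q>0$ are admissible.
\item If $0$ is admissible, then there is a smooth strictly plurisubharmonic function on a neighborhood of $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $a=\alpha+\pa\psi$. Completing a square in \eqref{log} yields
\begin{equation}\label{square}
\frac{dd^c|r|^\gamma}{\gamma|r|^\gamma}
=(\gamma-1)|\nu+qa|^2-\frac{\cL}{\delta}+\frac{Q_q(q\psi)}{q}+O(|\delta|)(|\nu|^2+\omega_0).
\end{equation}
Under the hypothesis of (1), fact (N2) shows that the right side is comparable with $\mp(\cL/|\delta|+|\nu|^2+\omega_0)$. The upper sign applies for $q>0$, $\delta>0$, and the lower one for $q<-1$, $\delta<0$. This proves (1).

Given $L\in\cN$, approach its base point from inside along the integral curve of $N$. Adding a multiple of $N$ of size $O(\delta)$ to a smooth extension of $L$, we get vectors $Z$ with $(\nu+qa)(Z)=0$. By (N1), $\cL(Z)=O(\delta^2)$, so (2) follows from \eqref{square}. Taking instead $\nu(Z)=0$ and using \eqref{log}, we see in case (3) that $\Theta-dd^c\psi>0$ on $\cN$. Hence $Q_q(q\psi)<0$ there for small $q>0$.

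Finally, if $Q_0(\psi)<0$ on $\cN$, then $-dd^c\psi>0$ on $\cN$. By (N2) and \eqref{H}, the function $-\psi+C\rho+C'\rho^2$ is strictly plurisubharmonic along $M$ when $C'\gg C\gg1$.
\end{proof}

\begin{Lemma}\label{lem:gauge}
Suppose that $\Omega$ has the strong Oka property and $0<t<\eta(\Omega)/(1-\eta(\Omega))$. Then $\rho$ can be chosen so that $Q_t(0)<0$ on $\cN$.
\end{Lemma}

\begin{proof}
Parts (2) and (3) of Lemma \ref{lem:dictionary} give the weak inequality for some exponent above $t$ and the strict one for some exponent below $t$. By convexity, $Q_t(t\psi)<0$ on $\cN$ for some $\psi$. Apply (1) to $r=\rho e^\psi$, and then apply (2) with $r$ in the role of $\rho$.
\end{proof}

In Sections 3--5 we assume that
\begin{equation}\label{standing}
t>n-1,\qquad Q_t(0)=t^2|\alpha|^2-t\Theta<0\quad\text{on }\cN,
\end{equation}
and we put
\[
s=\frac{t-n+1}{49n}.
\]
In $\Omega$ near $M$ we then have
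\begin{equation}\label{three}
G:=-dd^c\log\delta\asymp g,\qquad
-dd^c\delta^{1/4}\asymp\delta^{1/4}g,\qquad
dd^c\delta^t\lesssim\delta^tV .
\end{equation}
The first relation follows from \eqref{log}, \eqref{g} and (N2), since $\Theta>0$ on $\cN$. The second is Lemma \ref{lem:dictionary}(1) with $q=\frac13$. For the third, \eqref{log} gives
\[
\delta^{-t}dd^c\delta^t\le Q_t(0)-2t^2\Re(\alpha\bar\nu)+t^2|\nu|^2+O(\delta)g,
\]
and $Q_t(0)\le-c\,\omega_0+O(\delta)g$ absorbs the terms that are not $\lesssim V$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A special metric}

The form $V$ is not closed, but it is close to a closed $2$-form. Let $\theta$ be the restriction of $d^c\rho$ to $M$, and put $\lambda=\pi^*\theta/\delta$ in $\Omega$.

\begin{Lemma}\label{lem:closed}
We have $|d\lambda-V|_g\lesssim\delta^{1/2}$.
\end{Lemma}

\begin{proof}
The real vector field $N/2$ satisfies $d\rho(N/2)=1$ and $d^c\rho(N/2)=0$, and $\pi(z)$ is the image of $z$ under its flow at time $\delta(z)$. By Cartan's formula, the Lie derivative of $d^c\rho$ along this field is $\Im\alpha$. Therefore $\pi^*\theta=d^c\rho+\delta\Im\alpha+O(\delta^2)$, that is,
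\begin{equation}\label{lambda}
\lambda(Z)=\Im\nu(Z)+O(\delta)|Z|.
\end{equation}
Write $d\pi(Z)=Z'+i\,\pi^*\theta(Z)N$ with $\pa\rho(Z')=0$. Since $|\pa\rho(Z)|\lesssim\delta|Z|_g$, in local coordinates $Z'=Z+O(\delta)|Z|_g$. Expanding $d\theta=-2\Im H$, we obtain
\[
d\lambda(Z,Y)=-\frac2\delta\Im\cL_{\pi(z)}(Z',Y')+(\mu\wedge\lambda)(Z,Y),
\]
where
\[
\mu(Z)=\frac{d\rho(Z)}{\delta}+2\Re\alpha_{\pi(z)}(Z')=2\Re\nu(Z)+O(\delta)|Z|_g .
\]
By \eqref{lambda}, $\mu\wedge\lambda$ differs from $2\Re\nu\wedge\Im\nu=i\nu\wedge\bar\nu$ by $O(\delta)$ in the norm of $g$. The Cauchy--Schwarz inequality for $\cL$, together with $\cL\le\delta g$, gives
\[
\cL_{\pi(z)}(Z',Y')=\cL_z(Z,Y)+O(\delta^{3/2})|Z|_g|Y|_g .
\]
The lemma follows.
\end{proof}

For constants $K,K_1\ge1$ and $\delta_0>0$, consider on $\{0<\delta\le\delta_0\}$ the closed real form
\[
\tilde\omega=K\,d\lambda-K_1\delta_0^{-1/4}dd^c\delta^{1/4}=\omega+\sigma+\bar\sigma ,
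\]
where $\omega$ has type $(1,1)$ and $\sigma$ has type $(2,0)$.

\begin{Lemma}\label{lem:metric}
There are $c_1,C_1>0$, independent of $K$, $K_1$ and $\delta_0$, such that whenever $K\delta_0^{1/2}$ is small,
\begin{equation}\label{omega}
KV+c_1K_1(\delta/\delta_0)^{1/4}g\le\omega\le KV+C_1K_1(\delta/\delta_0)^{1/4}g
\end{equation}
and
\begin{equation}\label{sigma}
|\sigma|_\omega\,(1+|\pa\log\delta|_\omega)\le C_1K\delta_0^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Inequality \eqref{omega} follows from \eqref{three} and Lemma \ref{lem:closed}. It implies $|\sigma|_\omega\lesssim K\delta^{1/2}(\delta/\delta_0)^{-1/4}$ and $|\pa\log\delta|_\omega\lesssim(\delta/\delta_0)^{-1/8}$, which give \eqref{sigma}.
\end{proof}

The threshold $n-1$ comes from the next estimate, which is of Chern--Levine--Nirenberg type.

\begin{Lemma}\label{lem:mass}
Let $h>0$ be small. Let $u$ be smooth on $\{h/2\le\delta\le4h\}$, with $|u|\le1$ and $\hat G:=C_0G+dd^cu\ge0$. Then
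\[
\int_{\{h\le\delta\le2h\}}\omega_0\wedge\hat G^{n-1}\lesssim h^{-(n-1)},
\]
with a constant independent of $h$ and $u$.
\end{Lemma}

\begin{proof}
Let $\zeta$ be a fixed cutoff function of $\delta/h$. Then $|\pa\zeta|^2$ and $\pm dd^c\zeta$ are $\lesssim G$, and $\omega_0\lesssim G$. Restricting to complex $2$-planes, we see that $\pm dd^c(\zeta\omega_0)\lesssim\omega_0\wedge G$ when tested on strongly positive forms. Since $G$ and $\hat G$ are closed, moving $dd^c$ from $u$ onto $\zeta\omega_0$ gives, for $1\le j\le n-1$,
\[
\int\zeta\,\omega_0\wedge\hat G^j\wedge G^{n-1-j}
\lesssim\int_{\operatorname{supp}\zeta}\omega_0\wedge\hat G^{j-1}\wedge G^{n-j}.
\]
We iterate with nested cutoff functions. By \eqref{g}, $\omega_0\wedge G^{n-1}\lesssim\delta^{-n}\omega_0^n$, and the layer has volume $\lesssim h$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Monge--Amp\`ere equation near the boundary}

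For small $\eps>0$ we introduce the depths $\delta_1\gg\delta_2\gg\delta_3\gg\delta_4$ given by
\[
\delta_1=\eps^{9/2},\qquad\delta_2=\eps^5,\qquad
\delta_3=\delta_2\,\eps^{3/(8s)},\qquad\delta_4=\delta_2\,\eps^{3/(4s)} .
\]
From now on all implicit constants are independent of $\eps$.

\begin{Theorem}\label{thm:u}
There is $\delta_0>0$ such that, for every small $\eps$, some smooth function $u$ on $D=\{\delta_4\le\delta\le\delta_0\}$ has the following properties.
\begin{enumerate}
\item[(a)] $-1\le u\le\eps/2$ on $D$, and $u\le-1/2$ where $\delta\le4\delta_4$.
\item[(b)] $-dd^cu\lesssim V+\delta^{1/4}g$.
\item[(c)] The set $\{u<-2\eps\}\cap\{\delta_2/2\le\delta\le2\delta_2\}$ has $\omega_0$-volume $\lesssim\eps^{12n}$.
\end{enumerate}
\end{Theorem}

Property (c) rests on a weighted comparison principle. We write $u_-=\max(-u,0)$.

\begin{Theorem}\label{thm:comparison}
There are constants $c_n,C_n>0$ with the following property. On a complex $n$-manifold let $\omega$ be a hermitian metric, and let $\sigma$ be a $(2,0)$-form with $d(\omega+\sigma+\bar\sigma)=0$ and $|\sigma|_\omega\le c_n$. Let $u\ge-1$ and $\varphi$ be smooth real functions such that $A=\omega+dd^cu\ge0$ and $\operatorname{supp}\varphi\cap\{u\le0\}$ is compact. Suppose that
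\begin{equation}\label{weight}
dd^c(\varphi^2)+C_n|\sigma|_\omega^2\,|\pa\varphi|_\omega^2\;\omega\le\tfrac18\varphi^2\omega+R
\end{equation}
for a locally bounded measurable $(1,1)$-form $R\ge0$. Then
\[
\int u_-^2\varphi^2\,\omega^n\le C_n\int u_-^2\left(\varphi^2A^n+R\wedge(\omega+A)^{n-1}\right).
\]
\end{Theorem}

\begin{proof}
In this proof constants depend only on $n$. With $\tilde\omega=\omega+\sigma+\bar\sigma$, put
\[
T=\sum_{j=0}^{n-1}2^jA^j\wedge\omega^{n-1-j},\qquad
\tilde T=\sum_{j=0}^{n-1}2^j(\tilde\omega+dd^cu)^j\wedge\tilde\omega^{n-1-j}.
\]
The form $\tilde T$ is closed, and telescoping gives
\begin{equation}\label{telescope}
(\omega-A)\wedge T\ge\tfrac12\,\omega\wedge T-2^{n-1}A^n .
\end{equation}

The $(n-1,n-1)$-part of $\tilde T-T$ is a combination of terms $(\sigma\wedge\bar\sigma)^k\wedge A^j\wedge\omega^{n-1-2k-j}$ with $k\ge1$. Hence, for every $(1,1)$-form $B\ge0$,
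\begin{equation}\label{E1}
|B\wedge(\tilde T-T)|\lesssim|\sigma|_\omega^2\,B\wedge T,\qquad
|A\wedge(\tilde T-T)|\lesssim|\sigma|_\omega^2\,\omega\wedge T .
\end{equation}
For $(1,0)$-forms $\xi,\xi'$ we also have
\begin{equation}\label{E2}
|\xi\wedge\xi'\wedge\tilde T|\lesssim|\sigma|_\omega\,
(i\xi\wedge\bar\xi\wedge T)^{1/2}(i\xi'\wedge\bar\xi'\wedge T)^{1/2}.
\end{equation}
To see this, diagonalize $A$ with respect to $\omega$, with eigenvalues $a_1,\dots,a_n\ge0$, and put $a_I=\prod_{k\in I}a_k$. Each contributing term of $\tilde T$ contains $\bar\sigma\wedge A^j$ for some $j\le n-2$. It is bounded by a constant times $|\sigma|_\omega\sum_{|I|=j}a_I\sum_{k,l\notin I}|\xi_k||\xi'_l|\,\omega^n$. On the other hand, $i\xi\wedge\bar\xi\wedge A^j\wedge\omega^{n-1-j}\asymp\sum_{|I|=j}a_I\sum_{k\notin I}|\xi_k|^2\,\omega^n$. So \eqref{E2} is the Cauchy--Schwarz inequality.

Now let $W=\varphi^2$ and $\chi=u_-^3/3$. The function $\chi$ is of class $\mathcal C^2$, and
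\[
dd^c\chi=u_-^2(\omega-A)+2u_-\,i\pa u\wedge\opa u .
\]
Since $dW\wedge d^c\chi-d\chi\wedge d^cW=-2\Re(i\,\pa W\wedge\pa\chi)$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int W\,dd^c\chi\wedge\tilde T\le\int\chi\,dd^cW\wedge\tilde T+2\int|\pa W\wedge\pa\chi\wedge\tilde T| .
\end{equation}
If $c_n$ is small, \eqref{telescope} and \eqref{E1} bound the left side from below by
\[
\int W\left(\tfrac13u_-^2\,\omega\wedge T-2^{n-1}u_-^2A^n+u_-\,i\pa u\wedge\opa u\wedge T\right).
\]
By \eqref{E2}, the last term of \eqref{stokes} is at most
\[
\int Wu_-\,i\pa u\wedge\opa u\wedge T+C\int\chi\,|\sigma|_\omega^2|\pa\varphi|_\omega^2\,\omega\wedge T .
\]
For small $c_n$, the $(n-1,n-1)$-part of $\tilde T$ lies between $T/2$ and $2T$. So if $C_n\ge2C$, hypothesis \eqref{weight} yields
\[
\int W\left(\tfrac13u_-^2\,\omega\wedge T-2^{n-1}u_-^2A^n\right)\le2\int\chi\left(\tfrac18W\omega+R\right)\wedge T .
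\]
As $\chi\le u_-^2/3$, the term with $W\omega$ on the right is absorbed. It remains to note that $\omega^{n-1}\le T\lesssim(\omega+A)^{n-1}$.
\end{proof}

We shall use the following theorem of Guan and Li \cite[Theorem 1.1]{GL}. \emph{Let $D$ be a compact complex manifold with smooth boundary, $\omega$ a hermitian metric on $D$, and $\Phi>0$ a smooth function on $D\times\R$. Suppose that $\underline u\in\mathcal C^\infty(D)$ satisfies $\omega+dd^c\underline u>0$ and $(\omega+dd^c\underline u)^n\ge\Phi(\cdot,\underline u)\,\omega^n$. Then there is $u\in\mathcal C^\infty(D)$ with $u\ge\underline u$, $u=\underline u$ on $\pa D$, $\omega+dd^cu>0$ and $(\omega+dd^cu)^n=\Phi(\cdot,u)\,\omega^n$.} No convexity of $\pa D$ is required.

\begin{proof}[Proof of Theorem \ref{thm:u}]
Fix a smooth function $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Fix $p$, depending only on $s$, so large that $(\delta_4/\delta_3)^p\le\delta_4$. Fix also a smooth function $\kappa:(0,\infty)\to(0,1]$ equal to $x^p$ for $x\le\frac12$ and to $1$ for $x\ge1$. Put
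\[
\underline u=\zeta\Big(\frac{2\delta}{\delta_0}\Big)-1,\qquad
f=\zeta\Big(\frac{\delta}{4\delta_4}\Big)-1,\qquad
\varphi=\delta^{t/2}\,\kappa\Big(\frac{\delta}{\delta_3}\Big)\,\zeta\Big(\frac{\delta}{8\delta_4}\Big).
\]

We first choose the constants of the metric $\omega$ from Section 3. The form $dd^c\underline u$ is $O(g)$, uniformly in $\delta_0$, and is supported in $\{\delta\ge\delta_0/2\}$. So by \eqref{omega} we can fix $K_1$ with $\omega+dd^c\underline u\ge\omega/2$.

Where $\delta\ge\delta_3$, we have $dd^c(\varphi^2)\lesssim\varphi^2V$ by \eqref{three}. Where $16\delta_4\le\delta\le\delta_3$, we have
\[
dd^c(\varphi^2)\lesssim\varphi^2g\le\varphi^2V+\delta^t\omega_0 .
\]
On both regions $|\pa\varphi|_\omega\lesssim\varphi\,|\pa\log\delta|_\omega$. These constants do not depend on $K$ or $\delta_0$. We fix $K$ large and then $\delta_0$ small. By Lemma \ref{lem:metric}, we get $|\sigma|_\omega\le c_n$, and \eqref{weight} holds on $\{\delta\ge16\delta_4\}$ with
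\begin{equation}\label{R}
R=C\,\mathbf 1_{\{8\delta_4\le\delta\le\delta_3\}}\,\delta^t\omega_0 .
\end{equation}
On $\{8\delta_4\le\delta\le16\delta_4\}$, the left side of \eqref{weight} is $\lesssim\delta^t(\delta_4/\delta_3)^{2p}g\lesssim\delta^t\omega_0$, by \eqref{g} and the choice of $p$. After increasing $C$, \eqref{weight} therefore holds on all of $D$.

Since $\underline u\le f$, the function $\underline u$ is a subsolution of
\begin{equation}\label{MA}
(\omega+dd^cu)^n=2^{-n}\exp\big(\eps^{-2}(u-f)\big)\,\omega^n\qquad\text{on }D .
\end{equation}
Let $u\ge\underline u\ge-1$ be the solution given by the theorem of Guan and Li. It equals $f$ on $\pa D$. Property (b) follows from $\omega+dd^cu>0$ and \eqref{omega}. At an interior maximum of $u-f$ we have $\omega+dd^cu\le\omega+dd^cf\lesssim\delta_4^{-1/4}\omega$. So \eqref{MA} gives $u-f\lesssim\eps^2|\log\eps|$ on $D$, which proves (a).

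For (c), we apply Theorem \ref{thm:comparison} to $u+\eps$ in the interior of $D$. The compactness hypothesis holds because $\varphi=0$ for $\delta\le8\delta_4$ and $u=0$ for $\delta=\delta_0$. On $\operatorname{supp}\varphi$ we have $f=0$. Hence $A^n\le e^{-1/\eps}\omega^n$ at the points of $\operatorname{supp}\varphi$ where $u+\eps<0$, and the term with $A^n$ is absorbed by the left side. Next, $\omega+A\le C_0G+dd^cu$ for a fixed $C_0$. Summing Lemma \ref{lem:mass} over dyadic layers, and using \eqref{R} and $t>n-1$, we find
\[
\int(u+\eps)_-^2\,\varphi^2\,\omega^n\lesssim\int R\wedge(C_0G+dd^cu)^{n-1}\lesssim\delta_3^{\,t-n+1}.
\]
On the set in (c), the integrand on the left is $\gtrsim\eps^2\delta_2^{\,t+n/4}\omega_0^n$. Since $t-n+1=49ns$, the volume of that set is
\[
\lesssim\eps^{-2}\,\delta_2^{\,1-5n/4}\,(\delta_3/\delta_2)^{t-n+1}
=\eps^{\,3-25n/4+147n/8}\le\eps^{12n}. \qedhere
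\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Return to the boundary}

\begin{Theorem}\label{thm:flip}
Under assumption \eqref{standing}, every $q\in(-s,0]$ is admissible.
\end{Theorem}

\begin{proof}
Let $u$ be as in Theorem \ref{thm:u}. The symbol $o(1)$ refers to $\eps\to0$ and is uniform in all points and null vectors. We compute in finitely many fixed holomorphic charts. Note that
\begin{equation}\label{small}
\delta^{1/4}=o(\eps)\qquad\text{when }\delta\le\delta_1 .
\end{equation}

\smallskip
\emph{Step 1. A minimization problem.}
Use the Riemannian exponential map of $\omega_0$. For $y=\exp_x(w)\in\Omega$ close to $x$, put $y^*=\exp_x(iw)$. In a chart, $y^*=x+i(y-x)+O(|y-x|^2)$, with a smooth remainder. Let $d(x,y)$ be the distance, and set
\[
\ell(x,y)=\frac{\rho(y^*)}{\rho(y)},\qquad
\vartheta(x,y)=\frac{\log d(x,y)}{\log\delta(y)} .
\]
Fix a smooth function $m:\R\to[1,4]$ with $m(\frac34)=4$ and $m=1$ on $[\frac{13}{16},\infty)$. For $x\in M$ define
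\begin{gather*}
E_x=\{y:\ 2\delta_4\le\delta(y)\le\delta_1,\ \ d(x,y)\le\delta(y)^{3/4},\ \ |\ell(x,y)|\le1\},\\
F(x,y)=\delta(y)^s\,m(\vartheta)\,\big(\eps-u(y)+\ell^2\big),\qquad
v(x)=\min_{y\in E_x}F(x,y).
\end{gather*}
The last factor of $F$ is at least $\eps/2$.

Consider the ball of radius $\delta_2\eps^{1/2}$ about $x-\frac12\delta_2N_x$. Its points satisfy $\delta=(1+o(1))\delta_2$, $d\lesssim\delta_2$ and $\ell=O(\eps^{1/2})$, so they lie in $E_x$. The ball has volume $\asymp\eps^{11n}$. By (c), it contains a point where $u\ge-2\eps$. Therefore
\[
0<v(x)\lesssim\delta_2^s\,\eps .
\]
The function $v$ is lower semicontinuous, since the pairs $(x,y)$ with $y\in E_x$ form a compact set.

Let $y$ be a minimizer. The bound on $v$ gives $\delta(y)\lesssim\delta_2$. Since $\delta(y)^s\ge\delta_4^s=\delta_2^s\eps^{3/4}$, it also gives $\eps-u(y)+\ell^2\lesssim\eps^{1/4}$. In view of (a), for small $\eps$ we conclude that
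\begin{equation}\label{interior}
4\delta_4<\delta(y)<\delta_1/2,\qquad|\ell(x,y)|<1/2 .
\end{equation}

\smallskip
\emph{Step 2. A minimizer satisfies $d(x,y)<\delta(y)^{3/4}$.}
Suppose that equality holds, and write $\delta$ for $\delta(y)$. In a chart let $y=x+bN_x+w'$ with $b\in\C$ and $\pa\rho_x(w')=0$. Taylor's formula gives
\[
\rho(y)=2\Re b+O(\delta^{3/2}),\qquad\rho(y^*)=-2\Im b+O(\delta^{3/2}).
\]
Hence $|b|\lesssim\delta$ and $|w'|\asymp\delta^{3/4}$. Consider the holomorphic disc
\[
y_\tau=x+bN_x+\tau w',\qquad|\tau|\le\delta^{-1/8}.
\]
It stays within $O(\delta^{5/8})$ of $x$. So $\rho(y_\tau)$ and $\rho(y_\tau^*)$ differ from $\rho(y)$ and $\rho(y^*)$ by $O(\delta^{5/4})$. In particular the disc lies in $D$, and $\ell$ varies on it by $O(\delta^{1/4})$. Along the disc $|\pa\rho(w')|\lesssim\delta^{5/8}|w'|$, so $g(w')\lesssim\delta^{1/2}$ by \eqref{g}. By (a) and (b), for a suitable $C$ the function
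\[
U(\tau)=u(y_\tau)-\eps+C\big(\delta^{1/2}|\tau|^2-\delta^{1/4}\big)
\]
is subharmonic and negative.

The three circles theorem, with radii $\delta^{1/8}$, $1$ and $\delta^{-1/8}$, gives a point $\tau_0$ with $|\tau_0|=\delta^{1/8}$ and $U(\tau_0)\ge2U(1)$. Thus
\[
\eps-u(y_{\tau_0})\le2(\eps-u(y))+O(\delta^{1/4}).
\]
We have $d(x,y_{\tau_0})\lesssim\delta^{7/8}$, so $m=1$ at this point, and $y_{\tau_0}\in E_x$ by \eqref{interior}. On the other hand $m=4$ at $y$. Using \eqref{small}, we get $F(x,y_{\tau_0})\le(\frac12+o(1))F(x,y)$, a contradiction.

\smallskip
\emph{Step 3. A smooth function touching $v$ from above.}
Let $x\in M$ be a weakly pseudoconvex point, and let $y=x+w$ be a minimizer, written in a chart. Again $\delta=\delta(y)$, so that $\delta\lesssim|w|\lesssim\delta^{3/4}$. Let $c$ be the complex linear functional on $\C^n$ that vanishes on $N_x$ and satisfies
\begin{equation}\label{c}
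\pa\rho_y\big(L+c(L)N_x\big)=\rho(y)\,\alpha_x(L)\qquad\text{for }L\in\ker\pa\rho_x .
\end{equation}
Its norm is $O(|w|)$. For $z$ near $x$ and $\tau\in\{1,i\}$ put
\[
w(z)=w+c(z-x)N_x,\qquad y(z)=z+w(z),\qquad r_\tau(z)=\rho(z+\tau w(z)).
\]
Fix $L\in\cN$ over $x$. In the rest of this step all forms are evaluated at $x$ on $L$, unless another vector is indicated. We claim that
\begin{equation}\label{rtau}
\pa r_\tau=\alpha\,r_\tau+O(|w|^2),\qquad
dd^cr_\tau=(|\alpha|^2-\Theta)\,r_\tau+O(|w|^2).
\end{equation}

Let $b=\pa\rho_x(w)$. Since $L$ lies in the kernel of the Levi form, $H_x(L,w)=\alpha\bar b$. Taylor's formula gives
\begin{align*}
r_\tau&=\tau b+\bar\tau\bar b+O(|w|^2),\\
\pa r_\tau&=\tau\Big(\sum_{j,k}\rho_{z_jz_k}L_jw_k+c(L)\Big)+\bar\tau\alpha\bar b+O(|w|^2).
\end{align*}
So $\pa r_\tau-\alpha r_\tau=\tau b'+O(|w|^2)$, with $b'$ independent of $\tau$. The left side vanishes for $\tau=1$ by \eqref{c}, and the first part of \eqref{rtau} follows. For the second part, $dd^cr_\tau$ is the value of $H$ at $x+\tau w$ on the vector $Z_\tau=L+\tau c(L)N_x$. By (N1), $\cL(Z_\tau)=O(|w|^2)$. Substituting this and the first part of \eqref{rtau} in \eqref{H} proves the claim.

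The function $\rho(y(z)^*)$, where the star is taken with base point $z$, differs from $r_i(z)$ by a function whose $2$-jet at $x$ is $O(|w|^2)$. So it satisfies \eqref{rtau} as well. As $|w|^2/\delta\lesssim\delta^{1/2}$, the quotient rule shows that the functions $\delta(y(z))$ and $\ell(z,y(z))$ satisfy
\begin{equation}\label{along}
\begin{gathered}
\pa\log\delta=\alpha,\qquad dd^c\log\delta=-\Theta+O(\delta^{1/2}),\\
\pa\ell=O(\delta^{1/2}),\qquad dd^c\ell=O(\delta^{1/2}).
\end{gathered}
\end{equation}
By \eqref{c}, $\nu_y(Z_1)=\alpha_y(Z_1)-\alpha_x(L)=O(|w|)$. Hence $V(Z_1)=O(\delta^{1/2})$ and $g(Z_1)=O(1)$. The map $y(z)$ is holomorphic, so (b), \eqref{small} and \eqref{along} show that
\[
P(z)=\eps-u(y(z))+\ell(z,y(z))^2\quad\text{satisfies}\quad\frac{dd^cP}{P}\le o(1).
\]
For $\psi_0(z)=s\log\delta(y(z))+\log P(z)$ we obtain from \eqref{along}
\begin{equation}\label{psi0}
Q_{-s}(\psi_0)=\frac{dd^cP}{P}+O(\delta^{1/2})\le o(1).
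\end{equation}

Next let $\psi_1(z)=\log m(\vartheta(z,y(z)))$. The affine map $w(z)$ has derivative $O(|w|)$, so $\log d(z,y(z))$ has bounded first and second derivatives at $x$. Together with \eqref{along}, this gives
\begin{equation}\label{psi1}
\pa\psi_1=O(1/|\log\delta|)=o(1),\qquad dd^c\psi_1=O(1/|\log\delta|)=o(1).
\end{equation}

Given $q\in(-s,0]$, choose positive numbers $\beta_0,\beta_1,\beta_2$, independent of $\eps$, with sum $1$ and with $-\beta_0s+\beta_2t=q$. Put
\[
\Psi_x=\beta_0(\psi_0+\psi_1)=\beta_0\log F(z,y(z)).
\]
By convexity of $Q$,
\[
Q_q(\Psi_x)\le\beta_0\,Q_{-s}(\psi_0)+\beta_1\,Q_0(\beta_0\psi_1/\beta_1)+\beta_2\,Q_t(0).
\]
The first two terms are at most $o(1)$, by \eqref{psi0} and \eqref{psi1}. The third is bounded above by a negative constant, by \eqref{standing}. We now fix $\eps$ so small that $Q_q(\Psi_x)<0$ on all vectors of $\cN$ over $x$, for every weakly pseudoconvex point $x$. By \eqref{interior} and Step 2, $y(z)\in E_z$ for $z\in M$ near $x$. Thus $\Psi_x\ge\beta_0\log v$ on $M$ near $x$, with equality at $x$.

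\smallskip
\emph{Step 4. Patching.}
This is Richberg's argument. Add a small multiple of $|z-x|^2$ to $\Psi_x$, and then subtract a very small constant. For a small coordinate ball $B_x$ about $x$, we can arrange that
\begin{itemize}
\item $Q_q(\Psi_x)<0$ on the part of $\cN$ over $\ol{B_x}$;
\item $\Psi_x<\beta_0\log v$ at $x$, and $\Psi_x>\beta_0\log v$ on $M\cap\pa B_x$.
\end{itemize}
Let $\Sigma$ be the compact set of weakly pseudoconvex points. As $v$ is lower semicontinuous, finitely many of the sets $\{z\in M\cap B_x:\Psi_x<\beta_0\log v\}$ cover $\Sigma$. Call the corresponding functions and balls $\Psi_j$ and $B_j$. On $\Sigma\cap\pa B_j$, the function $\Psi_j$ exceeds the minimum of the others by a positive amount. So a regularized minimum $\psi$ of the $\Psi_j$, with small regularization parameter, is well defined and smooth near $\Sigma$ (see \cite[Lemma I.5.18]{De}).

The regularized minimum is concave, and its partial derivatives $\mu_j$ are nonnegative with sum $1$. Therefore $\pa\psi=\sum\mu_j\pa\Psi_j$ and $dd^c\psi\le\sum\mu_j\,dd^c\Psi_j$. It follows that
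\[
Q_q(\psi)\le\sum_j\mu_j\,Q_q(\Psi_j)<0\qquad\text{on }\cN .
\]
Extending $\psi$ from a smaller neighborhood of $\Sigma$, we see that $q$ is admissible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}

\begin{proof}[Proof of Main Theorem]
In both parts $\eta(\Omega)/(1-\eta(\Omega))>n-1$, and $\pa\Omega$ is pseudoconvex. Let $t$ lie strictly between these two numbers. By Lemma \ref{lem:gauge} we may assume \eqref{standing}. Theorem \ref{thm:flip} then shows that every $q$ with
\[
-\frac{t-n+1}{49n}<q\le0
\]
is admissible.

For (2), let $s>1$ be the number in the statement, and take $t>n-1+49ns$. Then $q=-s$ is admissible, and Lemma \ref{lem:dictionary}(1) applies with $\gamma=s/(s-1)$.

For (1), take $q=0$. By Lemma \ref{lem:dictionary}(4), there is a smooth function $\phi$ on $X$ that is strictly plurisubharmonic near $M$. It remains to correct it in the interior. Choose a defining function $r$ and $\gamma\in(0,1)$ such that $-(-r)^\gamma$ is strictly plurisubharmonic in $\Omega$. For some small $\tau>0$, the function $-(-r)^\gamma+\tau\phi$ is also strictly plurisubharmonic in $\Omega$.

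Pseudoconvexity gives $dd^cr(Z)\ge-C(|r||Z|^2+|\pa r(Z)||Z|)$ on $\ol\Omega$ near $M$. Hence, for $h>0$,
\[
dd^c\big(-(h-r)^\gamma\big)
=\gamma(h-r)^{\gamma-1}\Big(dd^cr+\frac{1-\gamma}{h-r}|\pa r|^2\Big)
\ge-C'(h-r)^\gamma\omega_0
\]
there, with $C'$ independent of $h$. So for all small $h$, the function $-(h-r)^\gamma+\tau\phi$ is strictly plurisubharmonic on a fixed thin collar of $M$ in $\ol\Omega$. On the rest of $\Omega$ it converges in $\mathcal C^2$ to $-(-r)^\gamma+\tau\phi$ as $h\to0$. For small $h$ it is thus strictly plurisubharmonic on $\ol\Omega$, and hence on a neighborhood of $\ol\Omega$.
\end{proof}

\begin{proof}[Proof of the corollaries]
Suppose that $\phi$ is strictly plurisubharmonic near $\ol\Omega$. A positive $\pa\opa$-closed current $T$ of bidimension $(1,1)$ supported in $\pa\Omega$ satisfies $\int T\wedge dd^c\phi=0$, so $T=0$. On a compact laminated set, $\phi$ would attain its maximum at an interior point of a leaf, which is impossible. Corollary \ref{cor:current} therefore follows from (1).

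If $\eta(\Omega)>1-\frac1{50n}$, then $\eta(\Omega)/(1-\eta(\Omega))>n-1+49n$, and (2) applies with some $s>1$. We get a defining function $r$ such that $\{r<h\}$ is strictly pseudoconvex for all small $h>0$. By (1) these domains carry a strictly plurisubharmonic function, so they are Stein by Grauert's theorem \cite{G}. This proves Corollary \ref{cor:stein}.
\end{proof}

\end{document}
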